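\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A short proof of an upper bound on the game chromatic index of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the edge coloring game, Maker and Breaker take turns extending a proper partial edge coloring of a graph $G$ from a palette of $k$ colors, and Maker wins if the coloring gets completed. The least $k$ for which she can force a win is the game chromatic index $\chi'_g(G)$. By analyzing a random strategy, Keusch proved that there are constants $C,c>0$ such that $\chi'_g(G)\le(2-c)\Delta(G)$ whenever $\Delta(G)\ge C\log v(G)$.

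We give a short deterministic proof of this theorem, using only a potential function and double counting. It also covers the game in which Breaker colors up to $b$ edges per turn, where it improves the order of $c$ from $b^{-4}$ to $b^{-3}$. The number of vertices enters through a single lemma. Replacing this lemma with the help of a recent technique of Chen, Chen, and Yang, we further obtain $\chi'_g(G)\le(2-c)\Delta(G)$ for all graphs, as conjectured by Beveridge, Bohman, Frieze, and Pikhurko.
\end{abstract}

\section{Introduction}\label{sec:intro}

Fix a finite simple graph $G=(V,E)$ with at least one edge, and a palette of $k$ colors. Two players, Maker and Breaker, move alternately. A move gives an uncolored edge a color that does not yet appear on any adjacent edge. Breaker wins if some uncolored edge becomes \emph{blocked}, meaning that all $k$ colors appear on the edges adjacent to it. Otherwise the whole graph gets colored and Maker wins. The \emph{game chromatic index} $\chi'_g(G)$ is the least $k$ with which Maker can force a win. We write $v(G)$ for the number of vertices and $\Delta(G)$ for the maximum degree, and we take logarithms to base $2$.

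The parameter goes back to Lam, Shiu, and Xu \cite{lam}. An edge is adjacent to at most $2\Delta(G)-2$ others, so
\begin{equation}\label{eq:trivial}
\Delta(G)\le\chi'_g(G)\le 2\Delta(G)-1.
\end{equation}
For graphs of bounded degeneracy, Cai and Zhu \cite{caizhu} showed that the lower bound is correct up to an additive constant. This fails in general: Beveridge, Bohman, Frieze, and Pikhurko \cite{bbfp} found graphs of arbitrarily large maximum degree with $\chi'_g(G)\ge1.008\Delta(G)$. They also improved the upper bound by a constant factor when $\Delta(G)\ge(\frac12+\delta)v(G)$ for a fixed $\delta>0$, and they proposed that no such assumption is needed.

\begin{conjecture}[\cite{bbfp}]\label{conj}
For some absolute constant $c>0$, all graphs $G$ satisfy $\chi'_g(G)\le(2-c)\Delta(G)$.
\end{conjecture}

Keusch \cite{keusch} established the conjecture for graphs with $\Delta(G)\ge C\log v(G)$. In his proof, which is the only one we know of, Maker picks both edges and colors at random. The analysis controls the growth of the number of colored edges at a vertex and at its neighbors, as well as the distribution of the random colors over all large subsets of a neighborhood. Seven families of bad events are excluded by couplings, Chernoff bounds, and union bounds.

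\paragraph{Contribution of the paper.}
Our main purpose is to give a short proof of Keusch's theorem that involves no probability. The constants are explicit, but we have not optimized them.

\begin{theorem}\label{thm:main}
If $\Delta(G)\ge10^6\log v(G)$, then
$$\chi'_g(G)\le(2-10^{-9})\Delta(G).$$
\end{theorem}

In the game with \emph{bias} $b$, Breaker colors between $0$ and $b$ edges per turn, while Maker colors exactly one. Let $\chi'_g(G,b)$ be the least number of colors with which Maker can force a win in this game, and note that $\chi'_g(G)\le\chi'_g(G,1)$. The same proof gives the following, which was obtained in \cite{keusch} with a saving of order $b^{-4}$ in place of $b^{-3}$.

\begin{theorem}\label{thm:biased}
If $b\ge1$ is an integer and $\Delta(G)\ge10^6b^2\log v(G)$, then
$$\chi'_g(G,b)\le(2-10^{-9}b^{-3})\Delta(G).$$
\end{theorem}

We keep the overall plan of \cite{keusch}. An edge whose ends have many colors in common can never be blocked. Each of the remaining \emph{dangerous} edges is assigned to the end that fills up later, and Maker colors it in time. The difference lies in how common colors are created. Maker simply copies to a vertex $v$ a color that is already frequent among its dangerous neighbors. Few such moves are possible at $v$, because each of them makes progress on many edges at once. But if many neighbors fill up and stay dangerous, then Maker has a great many opportunities to copy. So she only has to avoid missing too many opportunities at any one vertex. This is a variant of the cup game \cite{adler,dietz}, and we handle it with the usual greedy rule and an exponential potential in the style of Erd\H{o}s and Selfridge \cite{es}.

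Only this last step depends on $v(G)$. For $b\ge2$ the dependence is unavoidable, since $\chi'_g(G,b)=2\Delta-1$ for all sufficiently large $\Delta$-regular graphs \cite{keusch}. For $b=1$ it can be removed by a technique that Chen, Chen, and Yang \cite{ccy} recently introduced for the degree game. This proves Conjecture~\ref{conj}.

\begin{theorem}\label{thm:all}
Every graph $G$ satisfies
$$\chi'_g(G)\le(2-10^{-9})\Delta(G).$$
\end{theorem}

\paragraph{Organization.}
Section~\ref{sec:upper} contains the entire proof of Theorem~\ref{thm:biased}, and hence of Theorem~\ref{thm:main}. It relies on no outside result. Section~\ref{sec:all} supplies the additional argument for Theorem~\ref{thm:all} and is not needed for the other two theorems. Some questions are collected in Section~\ref{sec:open}.

\section{Upper bounds for large maximum degree}\label{sec:upper}

\subsection{Notations}\label{sub:notations}

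Write $n=v(G)$ and $\Delta=\Delta(G)$, and put
$$\eps:=\frac1{1000b},\qquad k:=\lfloor(2-\eps^3)\Delta\rfloor.$$
The hypothesis of Theorem~\ref{thm:biased} reads $\eps^2\Delta\ge\log n$. Throughout this section we assume the weaker inequality $\eps^2\Delta\ge1$, which gives $\eps\Delta\ge1000b$.

A \emph{round} consists of a turn of Breaker followed by a turn of Maker. Since Breaker may pass, this includes the game in which Maker starts. Edges are colored one at a time, and play stops as soon as an edge is blocked or all edges are colored. When an edge gets color $i$, we say that its two ends \emph{receive} $i$. At any moment, $U(v)$ denotes the set of colors that $v$ has received so far.

An edge $uv$ is \emph{dangerous} if it is uncolored and $|U(u)\cap U(v)|\le\eps^3\Delta-1$. A dangerous edge was also dangerous at all earlier moments. If $uv$ is blocked, then $U(u)$ and $U(v)$ cover the palette and have at most $\Delta-1$ elements each. Hence
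\begin{equation}\label{eq:blocked}
|U(u)\cap U(v)|\le2\Delta-2-k<\eps^3\Delta-1
\quad\text{and}\quad
|U(u)|,|U(v)|\ge k-\Delta+1>(1-\eps^3)\Delta.
\end{equation}
In particular, blocked edges are dangerous.

A vertex $v$ is \emph{heavy} if $|U(v)|\ge\Delta/2$. Right after the move that makes $v$ heavy, we let $D(v)$ be the set of heavy neighbors $u$ for which $uv$ is dangerous. The set $D(v)$ is empty before this moment and does not change afterwards.

\subsection{Maker's strategy}\label{sub:strategy}

Consider a legal move that gives color $i$ to an edge $vw$. We call it
\begin{enumerate}[(i)]
\item a \emph{copying move for $v$} if there are at least $\eps\Delta$ dangerous edges $uv$ with $i\in U(u)$,
\item a \emph{clearing move for $v$} if $w\in D(v)$.
\end{enumerate}
Both conditions refer to the position before the move. A vertex $v$ is \emph{busy} in a round if a copying or clearing move for $v$ is available at Maker's turn in that round. Maker \emph{serves} $v$ by selecting $v$ and playing any such move. At most one vertex is served per round.

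Every vertex $v$ has a \emph{debt} $d(v)$, a real number that starts at $0$ and may become negative. After each move of Maker, the debts are updated as follows.
\begin{enumerate}
\item If a vertex was served, its debt decreases by $1$.
\item For each edge colored in this round by either player, and for each end $u$ of this edge, we \emph{charge} $60\eps$ to $u$ if $u$ is busy, and we charge $60\eps/\Delta$ to each busy neighbor of $u$. Charges are added to the debts.
\end{enumerate}
The charges caused by one edge sum to at most $240\eps\le\frac1{4b}$. Thus the charges of one round sum to at most $\frac{b+1}{4b}\le\frac12$.

The strategy is now a single rule: \emph{Maker serves a busy vertex whose debt is largest among the busy vertices.} If no vertex is busy, she plays any legal move.

\subsection{Main proof}\label{sub:main}

We use three lemmas, whose proofs follow in Section~\ref{sub:missing}. Only the first one depends on which busy vertex Maker serves.

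\begin{lemma}\label{lem:debt}
If Maker follows the strategy, then no debt ever exceeds $\log n$.
\end{lemma}

The other two limit the number of times a vertex can be served.

\begin{lemma}\label{lem:copy}
For each vertex $v$, at most $\eps^2\Delta$ copying moves for $v$ are played.
\end{lemma}

\begin{lemma}\label{lem:clear}
If the debt of $v$ never exceeds $\eps^2\Delta$, then $|D(v)|\le13\eps\Delta$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:biased}]
By Lemma~\ref{lem:debt} and the hypothesis $\log n\le\eps^2\Delta$, it is enough to show that
\begin{equation}\label{eq:criterion}
\text{Maker wins every play in which no debt ever exceeds $\eps^2\Delta$.}
\end{equation}
Suppose that in such a play an edge $uv$ becomes blocked in round $s$. By \eqref{eq:blocked}, both ends are then heavy and the edge has been dangerous all along. Name the ends so that $v$ became heavy no earlier than $u$, say in round $r$. Then $u\in D(v)$. In every round strictly between $r$ and $s$, the edge $uv$ is uncolored and not blocked, so a clearing move for $v$ is available and $v$ is busy.

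The vertex $v$ receives fewer than $\Delta/2$ colors before round $r$, and at most $2(b+1)\le4b$ colors in rounds $r$ and $s$ together. By \eqref{eq:blocked}, it receives at least $(\frac12-\eps^3)\Delta-4b\ge\Delta/3$ colors in the rounds in between, and for these it is charged at least $20\eps\Delta$. By Lemmas~\ref{lem:copy} and~\ref{lem:clear}, it is served at most $\eps^2\Delta+13\eps\Delta$ times in the whole play. So its debt reaches $7\eps\Delta-\eps^2\Delta>\eps^2\Delta$, a contradiction.
\end{proof}

\subsection{Missing proofs}\label{sub:missing}

\begin{proof}[Proof of Lemma~\ref{lem:debt}]
The sum $\Phi:=\sum_{v\in V}2^{d(v)}$ starts at $n$, so it suffices to show that no round increases it. If no vertex is busy, nothing changes. Otherwise let $v$ be the served vertex, and let $M:=2^{d(v)}$ before the update. Decreasing $d(v)$ by $1$ lowers $\Phi$ by $M/2$. Every busy vertex $w$ has $2^{d(w)}\le M$, so charging it a total of $a_w\in[0,1]$ raises $\Phi$ by at most $M(2^{a_w}-1)\le Ma_w$. Only busy vertices are charged and $\sum_wa_w\le\frac12$, so the total rise is at most $M/2$.
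\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:copy}]
A copying move for $v$ adds a new color to $U(u)\cap U(v)$ for at least $\eps\Delta$ dangerous edges $uv$. Each of the at most $\Delta$ edges at $v$ can gain a common color at most $\eps^3\Delta$ times while it is dangerous. Hence there are at most $\Delta\cdot\eps^3\Delta/(\eps\Delta)=\eps^2\Delta$ such moves.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:clear}]
We may assume that $v$ becomes heavy, say in round $r$. Consider the play up to the moment at which this happens. During this time, all edges from $v$ to the vertices that end up in $D(v)$ are dangerous. Let $P$ be the set of pairs $(u,i)$ such that $u\in D(v)$ and $i\in U(u)\setminus U(v)$ at that moment. By the definition of $D(v)$,
$$|P|\ge|D(v)|\Big(\frac12-\eps^3\Big)\Delta\ge|D(v)|\frac\Delta3.$$
We show that $v$ is charged before round $r$ for all but $4\eps\Delta^2$ of these pairs.

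Fix a color $i$, and list the vertices $u$ with $(u,i)\in P$ as $u_1,\dots,u_m$ in the order in which they receive $i$, breaking ties arbitrarily. Let $\eps\Delta+2\le j\le m-4b$, and consider the round in which $u_j$ receives $i$. At most $2(b+1)\le4b$ vertices receive $i$ in one round, so $u_m$ receives it in a later round. In particular, our round precedes round $r$. Maker's move ends the round and gives a color to just two vertices, so $u_1,\dots,u_{j-2}$ already have color $i$ when her turn begins. At that time neither $v$ nor $u_m$ has color $i$, and $vu_m$ is uncolored. Giving color $i$ to $vu_m$ is therefore an available copying move for $v$. Thus $v$ is busy in this round, and it is charged $60\eps/\Delta$ because $u_j$ receives $i$.

This argument omits at most $\eps\Delta+2+4b\le2\eps\Delta$ indices $j$ for each of the at most $2\Delta$ colors, as claimed. So the charges to $v$ before round $r$ sum to at least
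$$\Big(|D(v)|\frac\Delta3-4\eps\Delta^2\Big)\frac{60\eps}\Delta=20\eps|D(v)|-240\eps^2\Delta.$$
Before round $r$ there are no clearing moves for $v$, so by Lemma~\ref{lem:copy} it is served at most $\eps^2\Delta$ times in this period. As its debt stays at most $\eps^2\Delta$, the same charges sum to at most $2\eps^2\Delta$. Hence $20\eps|D(v)|\le242\eps^2\Delta$, and the lemma follows.
\end{proof}

\section{Upper bound for all graphs in the unbiased game}\label{sec:all}

From now on $b=1$ and $\eps=10^{-3}$. We keep the definitions of Section~\ref{sec:upper} and change only the rule by which Maker selects a busy vertex. The following lemma takes the place of Lemma~\ref{lem:debt}.

\begin{lemma}\label{lem:local}
If $b=1$, then Maker can play so that all debts stay below $\log(4\Delta^3)$.
\end{lemma}

Theorem~\ref{thm:all} follows at once. If $\Delta\le10^9$, it is implied by \eqref{eq:trivial}. If $\Delta>10^9$, then $1\le\log(4\Delta^3)\le\eps^2\Delta$, and Maker wins by \eqref{eq:criterion}, whose proof assumed only $\eps^2\Delta\ge1$.

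To prove Lemma~\ref{lem:local} we follow Chen, Chen, and Yang \cite{ccy}, whose idea is to keep a vector of exponential risks inside Shearer's region \cite{shearer} throughout a game. Earlier, Harvey, Srivastava, and Vondr\'ak \cite{hsv} maintained this kind of invariant in a rounding algorithm for the Local Lemma. The additional point in our setting is that Maker's own move causes charges as well.

Let $H$ be the graph on $V$ in which two distinct vertices are adjacent if their distance in $G$ is at most $3$. Its maximum degree is at most $\Delta+\Delta(\Delta-1)+\Delta(\Delta-1)^2\le\Delta^3$. Write $N[v]$ for the closed neighborhood of $v$ in $H$. For $x\in[0,\infty)^V$ and $A\subseteq V$, put
$$Z_A(x):=\sum_{\substack{I\subseteq A\\ I\text{ independent in }H}}\ \prod_{v\in I}(-x_v),\qquad Z:=Z_V.$$
We call $x$ \emph{safe} if $Z_A(x)>0$ for all $A\subseteq V$. The safe vectors form Shearer's region. We need two known facts about it (see \cite[Section~2]{ccy}), and we include their proofs.

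\begin{lemma}\label{lem:shearer}
Let $p:=1/(4\Delta^3)$.
\begin{enumerate}[(i)]
\item The vector with all coordinates equal to $p$ is safe.
\item Let $x$ be safe and let $S$ be a clique of $H$. There are numbers $\alpha$ and $\beta_w>0$, $w\in S$, such that every $y\in[0,\infty)^V$ that agrees with $x$ outside $S$ satisfies $Z(y)=\alpha-\sum_{w\in S}\beta_wy_w$. Every such $y$ with $Z(y)>0$ is safe.
\end{enumerate}
\end{lemma}

\begin{proof}
For $v\in A$, sorting the independent sets by whether they contain $v$ gives
\begin{equation}\label{eq:rec}
Z_A(x)=Z_{A\setminus\{v\}}(x)-x_vZ_{A\setminus N[v]}(x).
\end{equation}

(i) At the constant vector, we show by induction on $|A|$ that $Z_A\ge(1-2p)Z_{A\setminus\{v\}}>0$ for all $v\in A$. Note that $Z_\emptyset=1$. Deleting the $H$-neighbors of $v$ one by one, we get from the induction hypothesis that
$$Z_{A\setminus\{v\}}\ge(1-2p)^{\Delta^3}Z_{A\setminus N[v]}\ge\tfrac12Z_{A\setminus N[v]}>0.$$
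Now \eqref{eq:rec} completes the induction step.

(ii) An independent set meets $S$ at most once, and $S\subseteq N[w]$ for all $w\in S$. So the formula holds with $\alpha=Z_{V\setminus S}(x)$ and $\beta_w=Z_{V\setminus N[w]}(x)$. If $Z(y)>0$, the formula shows that $Z$ is positive on the whole segment from $x$ to $y$. Suppose that this segment contains an unsafe point, and let $z$ be the first one. By continuity, $Z_A(z)\ge0$ for all $A$ and $Z_B(z)=0$ for some $B$. By \eqref{eq:rec}, enlarging $A$ then cannot increase $Z_A(z)$. Thus $Z(z)\le Z_B(z)=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
Maker will keep the vector $x$ with coordinates $x_v:=p\,2^{d(v)}$ safe. This suffices, because $1-x_v=Z_{\{v\}}(x)>0$ means that $d(v)<\log(4\Delta^3)$. Initially $x$ is safe by Lemma~\ref{lem:shearer}(i).

Suppose that $x$ is safe at the start of a round and that it is now Maker's turn. The busy vertices of this round are determined at this point. We may assume that there is one, since otherwise $x$ does not change. For an edge $e$, let $S(e)$ be the set of busy vertices that are equal or adjacent in $G$ to an end of $e$. This is a clique of $H$. The charges for $e$ multiply each coordinate $w\in S(e)$ by a factor $2^{a_w}\le1+a_w$, where $\sum_wa_w\le\frac14$, and leave the other coordinates unchanged. Let $y$ arise from $x$ by applying the charges for Breaker's edge, with $y=x$ if he passed. For each busy vertex $v$, let $y^v$ arise from $y$ by multiplying coordinate $v$ by $\frac34$.

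We first check that some $y^v$ is safe. Let $S:=S(e)$, where $e$ is Breaker's edge. If he passed or if $S(e)$ is empty, let $S$ consist of any one busy vertex instead. Apply Lemma~\ref{lem:shearer}(ii) to $x$ and $S$, and take $v\in S$ maximizing $M:=\beta_vx_v$. Starting from $x$, multiplying coordinate $v$ by $\frac34$ raises $Z$ by $M/4$, and applying Breaker's charges afterwards lowers it by at most $M/4$. Hence $Z(y^v)\ge Z(x)>0$, and $y^v$ is safe.

Among all busy vertices $v$ for which $y^v$ is safe, Maker now selects one that maximizes $Z(y^v)$. She serves it by coloring some edge $f$ at $v$, so that $v\in S(f)$. Apply Lemma~\ref{lem:shearer}(ii) to $y^v$ and $S(f)$, and let $\beta_w$ now denote the resulting coefficients. For every $w\in S(f)$, the vectors $y$ and $y^w$ agree with $y^v$ outside $S(f)$, and therefore
$$Z(y^w)=Z(y)+\tfrac14\beta_wy_w.$$
If $\beta_wy_w>\beta_vy_v$, then $Z(y^w)>Z(y^v)>0$, so $y^w$ is safe, contrary to the choice of $v$. Thus $\beta_wy_w\le M':=\beta_vy_v$ for all $w\in S(f)$.

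The vector at the end of the round arises from $y^v$ in two steps. First, coordinate $v$ drops from $\frac34y_v$ to $\frac12y_v$, which raises $Z$ by $M'/4$. Then the charges for $f$ are applied, which lowers $Z$ by at most $M'/4$. Only coordinates in $S(f)$ have changed and $Z$ is still positive, so the new vector is safe.
\end{proof}

\section{Open problems}\label{sec:open}

The constant in Theorem~\ref{thm:all} is presumably far from optimal. Together with the construction in \cite{bbfp}, the theorem places the limit superior of $\chi'_g(G)/\Delta(G)$, as $\Delta(G)\to\infty$, between $1.008$ and $2-10^{-9}$. Narrowing this gap substantially seems to require a new idea, because in our strategy only a small fraction of the edges at a vertex are used to serve it.

For the biased game, we do not know the largest saving that Maker can guarantee when $\Delta(G)/\log v(G)$ is large in terms of $b$. In particular, can $b^{-3}$ in Theorem~\ref{thm:biased} be replaced by $b^{-1}$? Finally, Maker's moves in Section~\ref{sec:upper} can be computed in polynomial time, whereas Section~\ref{sec:all} asks her to evaluate independence polynomials. It would be interesting to have an efficient strategy for Theorem~\ref{thm:all} as well.

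\end{document}
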